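\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Gen}{\mathrm{Gen}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The optimal Cheeger inequalities for the\\ Houdr\'e--Tetali isoperimetric constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The isoperimetric constants $\varphi_p$ of Houdr\'e and Tetali run from vertex expansion ($p=0$) to edge conductance ($p=1$).
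Lau and Tjowasi proved that $\varphi_p^2 \le \frac{4}{2p-1}\lambda_2$ for $p>\frac12$, and used a weighted graph to show that a logarithmic factor appears at $p=\frac12$.
We determine the exact relation between $\varphi_p$ and $\lambda_2$.
\begin{enumerate}
\item For every $p\in(0,1]$ and every $\lambda>0$, we give a formula for the supremum of $\varphi_p$ over reversible chains with $\lambda_2\le\lambda$. The optimal constant for $p>\frac12$ is $2^{3-2p}p^2/(2p-1)$. We also find the optimal constants for $p\le \frac12$ and for non-reversible chains.
\item The constants for reversible chains remain optimal for simple regular graphs, which answers a question of Lau and Tjowasi. Over simple $d$-regular graphs, the supremum of $\varphi_{1/2}^2/\lambda_2$ is $\log d+O(1)$.
\item We prove a stronger inequality in terms of a higher eigenvalue $\lambda_k$. It shows that the bound $\varphi_{1/2}\lesssim\sqrt{\lambda_2}$ conjectured by Houdr\'e and Tetali holds when $\lambda_k/\lambda_2\ge\log(4/\lambda_2)$ for some bounded $k$.
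\end{enumerate}
\end{abstract}

\section{Introduction}

Edge conductance counts the edges that leave a set, and vertex expansion counts the vertices from which they leave.
Following Talagrand's work on the hypercube~\cite{Tal93}, Houdr\'e and Tetali~\cite{HT04} introduced a family of constants between the two.
We state the definition for a general concave function.

\begin{definition}[Isoperimetric Constants]
A \emph{gauge} is a nonzero, continuous, concave, nondecreasing function $g:[0,1]\to[0,\infty)$ with $g(0)=0$.
For a finite irreducible Markov chain $(V,P,\pi)$ with $|V|\ge2$, let
\[
\varphi_g(S):=\frac{1}{\pi(S)}\sum_{v\in S}\pi(v)\,g\big(P(v,\overline S)\big)
\qquad\text{and}\qquad
\varphi_g(P):=\min_{S:\,0<\pi(S)\le\frac12}\varphi_g(S).
\]
When $g(a)=a^p$ with $p\in(0,1]$, we write the subscript $p$ instead of $g$.
The constants of a graph are those of its random walk.
\end{definition}

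Let $\lambda_2$ be the spectral gap of a reversible chain.
Cheeger's inequality says that $\varphi_1^2\le2\lambda_2$.
Houdr\'e and Tetali conjectured the stronger bound $\varphi_{1/2}^2\lesssim\lambda_2$, and Morris and Peres~\cite{MP05} proved it for lazy chains up to a factor $\log(1/\varphi_{1/2})$.
Lau and Tjowasi showed that the conjecture fails at $\frac12$ and holds for all larger exponents.

\begin{theorem}[\cite{LT24}]\label{thm:LT}
Every reversible chain satisfies $\varphi_p^2\le\frac{4}{2p-1}\lambda_2$ for $p\in(\frac12,1]$.
There are weighted graphs on $n$ vertices with $\lambda_2\lesssim(\log n)/n^2$ and $\varphi_{1/2}\gtrsim(\log n)/n$.
\end{theorem}

They asked whether the simple random walk on a graph can also be a counterexample, and they suggested that their analysis should extend to the improved Cheeger inequality of~\cite{KLLOT13}.

\subsection{Our Results}

The best possible Cheeger inequality for a gauge $g$ is described by the function
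\[
\Phi_g(\lambda):=\sup\{\varphi_g(P) : P \text{ is reversible and } \lambda_2(P)\le\lambda\}.
\]
Our main result computes this function.

\begin{theorem}[Exact Trade-off]\label{thm:exact}
For every gauge $g$ and every $\lambda>0$,
\[
\Phi_g(\lambda)=\inf_{\alpha>0,\ \beta\ge0}\left\{\alpha\lambda+\beta+\int_0^1\frac{\big(g'(a)^2-\beta^2-2\alpha\beta\big)_+}{g'(a)+\alpha+\beta}\,da\right\}.
\]
\end{theorem}

The proof also gives closed-form inequalities with optimal constants for all exponents.

\begin{theorem}[Optimal Constants]\label{thm:constants}
Every reversible chain satisfies the following.
\begin{enumerate}
\item[(i)] For every gauge $g$, we have $\varphi_g^2\le4\lambda_2\int_0^{1/2}g'(a)^2\,da$. In particular, for $p\in(\frac12,1]$,
\[
\varphi_p^2\le\frac{2^{3-2p}\,p^2}{2p-1}\cdot\lambda_2 .
\]
\item[(ii)] $\varphi_{1/2}^2\le2\lambda_2\log(1+\varphi_{1/2}/\lambda_2)$.
\item[(iii)] For $p\in(0,\frac12)$, we have $\varphi_p\le c_p\lambda_2^p$, where $c_p:=\big(\Gamma(2+\theta)\Gamma(1-\theta)\big)^{1-p}$ and $\theta:=\frac{p}{1-p}$.
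\end{enumerate}
All three bounds are sharp. As $\lambda\to0$, we have, respectively,
\[
\frac{\Phi_g(\lambda)^2}{\lambda}\to4\int_0^{1/2}g'(a)^2\,da,
\qquad
\frac{\Phi_{1/2}(\lambda)^2}{\lambda}=\log\frac1\lambda+\log\log\frac1\lambda+O(1),
\qquad
\frac{\Phi_p(\lambda)}{\lambda^p}\to c_p.
\]
\end{theorem}

The constant in (i) is smaller than the one in Theorem~\ref{thm:LT} by a factor between $2$ and $4$, and it equals Cheeger's constant $2$ at $p=1$.
The first limit holds even when the integral is infinite.
So an inequality $\varphi_g^2\le C\lambda_2$ holds for all reversible chains \emph{if and only if} $g'$ is square integrable.
The conjecture of Houdr\'e and Tetali fails because $\int_0^1 da/a$ diverges.

Edge weights are not needed for any of this.

\begin{theorem}[Simple Regular Graphs]\label{thm:simple}
For all $p\in(0,1]$ and $\lambda,\eps>0$, there are arbitrarily large connected simple regular graphs with
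\[
\lambda_2\le\lambda\qquad\text{and}\qquad\varphi_p\ge\min\{\Phi_p(\lambda),2^{-p}\}-\eps .
\]
\end{theorem}

The cap $2^{-p}$ is necessary: a random set of $\lfloor n/2\rfloor$ vertices and Jensen's inequality give $\varphi_p\le2^{-p}+O(1/n)$ in every simple regular graph on $n$ vertices.
The cap is inactive for small $\lambda$, so the three bounds for $\varphi_p$ in Theorem~\ref{thm:constants} are sharp on simple regular graphs.
With $p=\frac12$, this answers the question of~\cite{LT24}.
We also determine the dependence on the degree.

\begin{theorem}[Graphs of a Given Degree]\label{thm:degree}
Let $p\in(0,1]$ and $d\ge7$, and put
\[
\gamma_p(d):=4d^{1-2p}\sum_{j=1}^{\lceil d/2\rceil}\big(j^p-(j-1)^p\big)^2.
\]
The supremum of $\varphi_p^2/\lambda_2$ over connected simple $d$-regular graphs lies between $(1-\frac6d)\gamma_p(d)$ and $\gamma_p(d)$.
For $p=\frac12$ it is therefore $\log d+O(1)$.
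\end{theorem}

When a higher eigenvalue is large, the order of magnitude in Theorem~\ref{thm:LT} can be improved.

\begin{theorem}[Higher Eigenvalues]\label{thm:higher}
For every reversible chain, every $2\le k\le|V|$ and every $p\in(\frac12,1]$,
\[
\varphi_p\lesssim\frac{1}{\sqrt{2p-1}}\Big(\frac{k\lambda_2}{\sqrt{\lambda_k}}+k^{2p-1}\lambda_2^p\Big)
\qquad\text{and}\qquad
\varphi_{1/2}\lesssim\frac{k\lambda_2}{\sqrt{\lambda_k}}\sqrt{\log\frac{k^2}{\lambda_k}}+\sqrt{\lambda_2\log k}.
\]
\end{theorem}

Up to absolute constants, the case $k=2$ gives the bounds of~\cite{LT24,MP05}, and the case $p=1$ is the main theorem of~\cite{KLLOT13}.
Neither term can be dropped when $p<1$; see Remark~\ref{rem:higher}.

Finally, Theorem~\ref{thm:directed} gives the optimal constants for non-reversible chains, in terms of Chung's eigenvalue~\cite{Chu05}.
For $p<1$ they are larger than the reversible ones.

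\begin{remark}[$p=0$]
The inner vertex expansion $\varphi_0$, obtained from $g(a)=\one[a>0]$, is at most $1$. It equals $1$ for every irreducible two-state chain, so no nontrivial bound in terms of $\lambda_2$ alone exists.
\end{remark}

\subsection{Previous Work on Sharp Cheeger Inequalities}

For $p=1$, the refined inequality $\varphi_1^2\le\lambda_2(2-\lambda_2)$ for $\lambda_2\le1$ is classical; see~\cite{Mon07}.
In that paper, Montenegro used evolving sets to obtain sharp inequalities for edge expansion, vertex expansion and mixtures of the two.
In~\cite{Mon05} he refined the logarithm of Morris and Peres set by set, and his bound implies $\varphi_{1/2}^2\lesssim\lambda_2\log d$ for graphs of maximum degree $d$.
To our knowledge, the optimal constants were not known for any $0<p<1$.

Our upper bounds use the same sweep over the level sets of a truncated eigenvector as~\cite{LT24}, and the idea of using heavy-tailed jumps in the examples also comes from there.
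The new step is to summarize the sweep by one random variable, the ratio by which the vector changes in one step of the chain.
We then show that every admissible law of this ratio comes from a chain for which the summary loses almost nothing.
The lower bounds on all sets use the greedy vector of a polymatroid~\cite{Edm70}.
Theorem~\ref{thm:higher} uses the step approximation of~\cite{KLLOT13} and a truncated form of their distribution on thresholds.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if this holds in both directions.
Logarithms are natural, $x_+:=\max\{x,0\}$ and $[n]:=\{1,\dots,n\}$.
A simple graph has no weights, loops or multiple edges.

{\bf Markov Chains:}
All chains are finite and irreducible.
Inner products and norms are taken in $L^2(\pi)$, and $\En(f):=\langle f,(I-P)f\rangle$.
Let $P^*$ be the adjoint of $P$, and let $0=\lambda_1<\lambda_2\le\dots\le 2$ be the eigenvalues of $I-\frac12(P+P^*)$.
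These are the eigenvalues of Chung's Laplacian~\cite{Chu05}, and those of $I-P$ in the reversible case.
The variance of $f$ is at least $(1-\pi(\supp f))\|f\|^2$ by Cauchy--Schwarz, so
\begin{equation}\label{e:test}
\lambda_2\le\frac{\En(f)}{(1-\pi(\supp f))\,\|f\|^2}.
\end{equation}

{\bf Gauges:}
The right derivative $g'$ of a gauge is nonnegative and nonincreasing on $(0,1)$, and $g(a)=\int_0^ag'$.
Hence, for every measurable $Z\subseteq(0,1)$,
\begin{equation}\label{e:greedy}
g(|Z|)\ge\int_Zg'(a)\,da .
\end{equation}

{\bf Random Variables:}
For a random variable $R\ge0$, let $N(t):=\Pr[R\le t]$ and let $r:(0,1)\to[0,\infty)$ be its nondecreasing quantile function. Define
\begin{align*}
J_g(R)&:=\int_0^12t\,g(N(t))\,dt=\int_0^1g'(a)\big(1-r(a)^2\big)_+\,da,\\
D(R)&:=\E(1-R)_+^2=\int_0^12(1-t)N(t)\,dt,\\
M(R)&:=\E\big[(1+R^2)\,\one[R<1]\big].
\end{align*}
The two forms of $J_g$ agree because $g(N(t))=\int_0^1g'(a)\one[r(a)\le t]\,da$.
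As functions of the law of $R$, the quantity $J_g$ is concave, and $D$ and $M$ are affine.
None of them changes when $R$ is replaced by $\min\{R,1\}$.

\section{Positive Results}

The plan is to reduce the extremal problem over chains to an extremal problem over one random variable.
We begin with the usual truncation of the second eigenvector, whose proof is in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:truncate}
Every chain has a function $f\ge0$ with $\|f\|=1$, $\pi(\supp f)\le\frac12$ and $\En(f)\le\lambda_2$.
\end{lemma}

Fix such an $f$. Choose a vertex $v$ with probability $\pi(v)f(v)^2$, choose $u$ with probability $P(v,u)$, and call $R:=f(u)/f(v)$ the \emph{step ratio}.
The following conditions will turn out to capture everything that we need to know about it:
\[
(\Rev_\lambda):\quad D(R)\le\lambda,\ \ M(R)\le1;
\qquad\qquad
(\Gen_\lambda):\quad \E R\ge1-\lambda,\ \ \E R^2\le1.
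\]

\begin{lemma}\label{lem:ratio}
The step ratio satisfies $\varphi_g(P)\le J_g(R)$ for every gauge $g$.
It satisfies $(\Gen_{\lambda_2})$, and it also satisfies $(\Rev_{\lambda_2})$ if the chain is reversible.
\end{lemma}

\begin{proof}
For $s\ge0$ let $S_s:=\{v:f(v)>s\}$. Then $\pi(S_s)\le\frac12$ and $\int_0^\infty2s\,\pi(S_s)\,ds=1$.
For $v\in\supp f$ let $N_v(t):=P(v,\{u:f(u)\le tf(v)\})$, so that $\E_vN_v(t)=N(t)$.
Substituting $s=tf(v)$ and applying Jensen's inequality gives
\[
\varphi_g(P)\le\int_0^\infty2s\sum_{v\in S_s}\pi(v)\,g\big(P(v,\overline{S_s})\big)\,ds
=\E_v\int_0^12t\,g(N_v(t))\,dt\le J_g(R).
\]
Next, $\E R=\langle f,Pf\rangle\ge1-\lambda_2$, and $\E R^2\le\sum_{v,u}\pi(v)P(v,u)f(u)^2=1$ by stationarity.
If the chain is reversible, then
\begin{align*}
D(R)&=\sum_{v,u:\,f(v)>f(u)}\pi(v)P(v,u)\big(f(v)-f(u)\big)^2=\En(f)\le\lambda_2,\\
M(R)&=\sum_{v,u:\,f(v)>f(u)}\pi(v)P(v,u)\big(f(v)^2+f(u)^2\big)=\sum_{v,u:\,f(v)\ne f(u)}\pi(v)P(v,u)f(v)^2\le1.\qedhere
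\end{align*}
\end{proof}

The converse is proved in Section~\ref{sec:examples}.

\begin{lemma}\label{lem:realize}
Let $g$ be a gauge, $\lambda>0$ and $\eps\in(0,\frac12)$. Suppose that $R$ satisfies $(\Gen_\lambda)$ or $(\Rev_\lambda)$.
Then there is a chain on a set $\Omega\cup\{o\}$ with $\pi(\Omega)<\eps$, $\lambda_2<\lambda$ and
\[
\varphi_g(P)=\min_{\emptyset\ne S\subseteq\Omega}\varphi_g(S)>J_g(R)-\eps.
\]
Under $(\Rev_\lambda)$ the chain can be taken to be reversible.
\end{lemma}

Together, Lemmas~\ref{lem:ratio} and~\ref{lem:realize} give
\begin{equation}\label{e:primal}
\Phi_g(\lambda)=\sup\{J_g(R):R\text{ satisfies }(\Rev_\lambda)\}.
\end{equation}
It remains to solve this concave program.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $x,y\ge0$, let $\Psi(x,y)$ be the supremum of $J_g(R)$ subject to $D(R)\le x$ and $M(R)\le y$.
It is finite, since $R\equiv1$ is feasible and $J_g\le g(1)$. It is also concave and nondecreasing.
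For $\alpha,\beta\ge0$, put
\[
L(\alpha,\beta):=\sup_R\big\{J_g(R)-\alpha D(R)-\beta M(R)\big\}.
\]
Clearly $\Psi(\lambda,1)\le\alpha\lambda+\beta+L(\alpha,\beta)$.
Equality holds when $(\alpha,\beta)$ is a supergradient of $\Psi$ at the interior point $(\lambda,1)$, because then
\[
J_g(R)\le\Psi(D(R),M(R))\le\Psi(\lambda,1)+\alpha(D(R)-\lambda)+\beta(M(R)-1)\quad\text{for all }R.
\]
Since $0\le D\le1$, the function $L$ is Lipschitz in $\alpha$. Hence $\Phi_g(\lambda)$ is the infimum of $\alpha\lambda+\beta+L(\alpha,\beta)$ over $\alpha>0$ and $\beta\ge0$.

In terms of the quantile function,
\[
J_g(R)-\alpha D(R)-\beta M(R)=\int_0^1\big[g'(1-r^2)-\alpha(1-r)^2-\beta(1+r^2)\big]\,\one[r<1]\,da .
\]
The bracket is a concave quadratic in $r$. It is largest at $r=\alpha/(g'+\alpha+\beta)$, where it equals $(g'^2-\beta^2-2\alpha\beta)/(g'+\alpha+\beta)$.
Use this $r$ where the value is positive, and $r=1$ elsewhere.
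Since $g'$ is nonincreasing, the resulting function $r$ is nondecreasing, so it is a quantile function. Therefore
\begin{equation}\label{e:L}
L(\alpha,\beta)=\int_0^1\frac{(g'^2-\beta^2-2\alpha\beta)_+}{g'+\alpha+\beta}\,da,
\end{equation}
which proves the theorem.
\end{proof}

\subsection{The Optimal Constants}\label{sec:constants}

We now prove Theorem~\ref{thm:constants}.

{\bf Upper Bounds:}
Let $\lambda\ge\lambda_2$ and let $R$ be the step ratio.
The function $h:=(1+r)^2\one[r<1]$ satisfies $0\le h\le4$ and $\int_0^1h\le2M(R)\le2$.
As $g'^2$ is nonincreasing, $\int g'^2h$ is largest under these constraints when $h=4$ on $(0,\frac12)$ and $h=0$ elsewhere.
By Cauchy--Schwarz,
\[
J_g(R)^2\le D(R)\int_0^1g'^2h\le4\lambda\int_0^{1/2}g'^2 .
\]
This is (i). The next two bounds use only that $D(R)\le\lambda$.

For $g(a)=\sqrt a$, formula~\eqref{e:L} with $\beta=0$ gives
\[
\varphi_{1/2}\le\alpha\lambda+\int_0^1\frac{da}{2\sqrt a\,(1+2\alpha\sqrt a)}=\alpha\lambda+\frac{\log(1+2\alpha)}{2\alpha}.
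\]
Taking $\alpha=\varphi_{1/2}/(2\lambda)$ proves (ii).
Thus $x:=\varphi_{1/2}^2/\lambda$ satisfies $x\le2\log(1+\sqrt{x/\lambda})$.
From $\varphi_{1/2}\le1$ we get $x\le2\log(1+1/\lambda)$, and substituting this back gives $x\le\log\frac1\lambda+\log\log\frac1\lambda+O(1)$ as $\lambda\to0$.

For $p<\frac12$ we have $\theta<1$, and the Beta integral
\[
\kappa:=\int_0^12t^{1+\theta}(1-t)^{-\theta}\,dt=\Gamma(2+\theta)\Gamma(1-\theta)
\]
is finite. H\"older's inequality gives (iii):
\[
J_p(R)=\int_0^1\big(2(1-t)N(t)\big)^p\big(2t^{1+\theta}(1-t)^{-\theta}\big)^{1-p}dt\le D(R)^p\kappa^{1-p}.
\]

{\bf Sharpness:}
By~\eqref{e:primal}, it suffices to exhibit random variables.
Those below equal $1$ with probability at least $\frac12$, so they have $M\le1$.

For $\alpha>0$, let $R_\alpha$ have $r=\alpha/(\alpha+g')$ on $(0,\frac12)$ and $r=1$ elsewhere. Then
\[
D(R_\alpha)=\int_0^{1/2}\frac{g'^2}{(\alpha+g')^2},
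\qquad
J_g(R_\alpha)=\int_0^{1/2}\frac{g'^2(2\alpha+g')}{(\alpha+g')^2}\ge2\alpha D(R_\alpha).
\]
The quantity $D(R_\alpha)$ decreases continuously to $0$ as $\alpha\to\infty$. So every small $\lambda$ equals $D(R_\alpha)$ for some large $\alpha$, and
\[
\frac{\Phi_g(\lambda)^2}{\lambda}\ge4\alpha^2D(R_\alpha)=4\int_0^{1/2}\frac{g'^2}{(1+g'/\alpha)^2}\ \longrightarrow\ 4\int_0^{1/2}g'^2
\]
by monotone convergence.
For $g(a)=\sqrt a$, the substitution $u=2\alpha\sqrt a$ gives
\begin{equation}\label{e:half}
4\alpha^2D(R_\alpha)=2\int_0^{\sqrt2\alpha}\frac{u\,du}{(1+u)^2}=2\log\alpha+O(1).
\end{equation}
Taking logarithms in~\eqref{e:half} shows that $2\log\alpha=\log\frac1\lambda+\log\log\frac1\lambda+O(1)$, which proves the second asymptotic formula.

For $p<\frac12$, let $R'_\eps\le1$ have
\[
N(t)=\min\Big\{\frac12,\ \eps\Big(\frac{t}{1-t}\Big)^{1+\theta}\Big\}\qquad\text{for }0\le t<1.
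\]
Then $D(R'_\eps)\le\eps\kappa$. Since $p(1+\theta)=\theta$, monotone convergence gives $J_p(R'_\eps)/\eps^p\to\kappa$ as $\eps\to0$.
Taking $\eps=\lambda/\kappa$ yields $\Phi_p(\lambda)\ge(\kappa^{1-p}-o(1))\lambda^p$.
This completes the proof of Theorem~\ref{thm:constants}. \qed

\subsection{Non-Reversible Markov Chains}

Without reversibility, the steps on which $f$ decreases can carry almost twice the energy $\En(f)$, so the argument above cannot be reused unchanged.

\begin{theorem}\label{thm:directed}
For every gauge $g$ and $\lambda>0$, the supremum of $\varphi_g$ over all chains with $\lambda_2\le\lambda$ equals the supremum of $J_g(R)$ subject to $(\Gen_\lambda)$.
Every chain satisfies
\[
\varphi_p^2\le\frac{2^{3-2p}\,p^{2p}}{2p-1}\cdot\lambda_2\qquad\text{for }p\in(\tfrac12,1],
\]
and satisfies parts (ii) and (iii) of Theorem~\ref{thm:constants} with $2\lambda_2$ in place of $\lambda_2$.
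The leading constant is optimal in each case.
\end{theorem}

The displayed constant is at most $\frac2{2p-1}$, which is half of the constant stated for non-reversible chains in~\cite{LT24}.

\begin{proof}
The first statement follows from Lemmas~\ref{lem:ratio} and~\ref{lem:realize}.
Under $(\Gen_\lambda)$ we have $D(R)\le\E(1-R)^2\le2\lambda$, which gives the bounds for $p\le\frac12$.

Let $p>\frac12$ and $g(a)=a^p$. Put $m:=p/2$ and $c:=g(m)$, so that $g'(m)=2c$. Put
\[
\tau:=c^2+\int_0^1(g'^2-2cg')_+=\int_0^mg'^2-c^2=\frac{(p/2)^{2p}}{2p-1}.
\]
The claimed constant is $8\tau$. Write $w:=g'\,\one[r<1]$. For every $t>0$,
\begin{align*}
g'(1-r^2)_+&=c(1-r^2)+(w-c)(1-r)(1+r)\\
&\le c(1-r^2)+t(1-r)^2+\frac{(w-c)^2(1+r)^2}{4t}\\
&\le c(1-r^2)+t(1-r)^2+\frac{c^2(1+r)^2}{4t}+\frac{(g'^2-2cg')_+}{t}.
\end{align*}
The last step uses that $(1+r)^2\le4$ wherever $w\ne0$.
In the last line, the coefficient of $r^2$ is $(2t-c)^2/(4t)\ge0$. So after integrating we may replace $\E R^2$ by $1$.
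Since $1-\lambda\le\E R\le1$,
\[
J_p(R)\le t(2-2\E R)+\frac{c^2(2+2\E R)}{4t}+\frac{\tau-c^2}{t}\le2t\lambda+\frac{\tau}{t}.
\]
Optimizing $t$ gives $J_p(R)^2\le8\tau\lambda$.

For sharpness, take any $R\le1$ whose quantile function equals $1$ on an interval $(\mu,1)$.
Raise it on this interval to the constant $s\ge1$ that makes the second moment equal to $1$, and call the result $R^+$.
Then $J_g(R^+)=J_g(R)$. Also $(1-\mu)(s^2-1)=\E(1-R^2)\le2\E(1-R)$, so $(1-\mu)(s-1)\le\E(1-R)$.
Therefore $R^+$ satisfies $(\Gen_\lambda)$ with $\lambda:=1-\E R^+$, and
\begin{equation}\label{e:lift}
2\lambda=\E(1-R^+)^2\le D(R)+\frac{(\E(1-R))^2}{1-\mu}.
\end{equation}

For $p=\frac12$, use $R_\alpha$ and $\mu=\frac12$. Here $\E(1-R_\alpha)\le1/\alpha$, so the last term of~\eqref{e:lift} is $o(D(R_\alpha))$ by~\eqref{e:half}.
For $p<\frac12$, use $R'_\eps$ and $\mu=\frac12$. Here $\E(1-R'_\eps)=\int_0^1N=O_p(\eps^{1-p})$, so the last term is $o(\eps)$.
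In both cases the lower bounds of Section~\ref{sec:constants} hold to leading order with $2\lambda$ in place of $\lambda$.

For $p>\frac12$, take $\mu=m$ and $r=\alpha/(\alpha+g'-c)$ on $(0,m)$.
As $\alpha\to\infty$, dominated convergence gives
\[
\alpha J_p(R)\to2\int_0^mg'(g'-c)=2\tau,\qquad
\alpha^2D(R)\to\int_0^m(g'-c)^2,\qquad
\alpha\,\E(1-R)\to c(1-m).
\]
Since $\int_0^m(g'-c)^2+c^2(1-m)=\tau$, inequality~\eqref{e:lift} gives $2\alpha^2\lambda\le\tau+o(1)$.
Hence $J_p(R^+)^2/\lambda\ge8\tau-o(1)$.
\end{proof}

\subsection{Higher Eigenvalues}

We use the following lemma. It is stated in~\cite{KLLOT13} for weighted graphs, and loops play no role in its proof.

\begin{lemma}[{\cite[Lemma 3.1]{KLLOT13}}]\label{lem:steps}
Let $P$ be reversible, let $2\le k\le|V|$, and let $f$ be as in Lemma~\ref{lem:truncate}.
There is a set $T$ of at most $2k+1$ real numbers such that $\sum_v\pi(v)\dist(f(v),T)^2\le4\En(f)/\lambda_k$.
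\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
By continuity in $p$, we may assume $\frac12\le p<1$.
We sweep with the density $\rho(s):=\min\{s,\,k\dist(s,T)\}$.
For $z>0$, the points of $[z/2,z]$ within distance $z/(24k)$ of $T$ have measure at most $z/4$, and $\rho\ge z/24$ at the other points of this interval.
So $\int_0^z\rho\ge z^2/96$, and hence $\int_0^\infty\rho(s)\pi(S_s)\,ds\ge1/96$.

For $v\in\supp f$, put
\[
G_v(y):=N_v(1-y),\qquad e_v:=\int_0^12yG_v(y)\,dy,\qquad \xi_v:=\frac{k\dist(f(v),T)}{f(v)}.
\]
With $v$ chosen as in the step ratio, $\E_ve_v=D(R)\le\lambda_2$, and $\E_v\xi_v^2\le4k^2\lambda_2/\lambda_k$ by Lemma~\ref{lem:steps}.
The distance to $T$ is $1$-Lipschitz, so $\rho((1-y)f(v))\le f(v)\,(\xi_v+\min\{1,ky\})$.
Substituting $s=(1-y)f(v)$ in the sweep gives
\[
\frac{\varphi_p}{96}\le\underbrace{\E_v\Big[\xi_v\int_0^1G_v(y)^p\,dy\Big]}_{(*)}+\underbrace{\E_v\int_0^1\min\{1,ky\}\,G_v(y)^p\,dy}_{(**)} .
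\]

First consider $(*)$. Cauchy--Schwarz gives $\E_v[\xi_v\sqrt{e_v}]\le2k\lambda_2/\sqrt{\lambda_k}$.
Let $r_v$ be the quantile function of $R$ given $v$. If $p>\frac12$, then
\[
\int_0^1G_v^p=\int_0^1pa^{p-1}(1-r_v(a))_+\,da\le\sqrt{\frac{e_v}{2p-1}},
\qquad\text{so}\qquad
(*)\le\frac{2}{\sqrt{2p-1}}\cdot\frac{k\lambda_2}{\sqrt{\lambda_k}}.
\]
If $p=\frac12$, split the integral at $\delta:=\sqrt{\lambda_k}/k<1$. Cauchy--Schwarz on $[\delta,1]$ gives
\[
\int_0^1\sqrt{G_v}\le\delta+\sqrt{e_v\log(1/\delta)},
\qquad\text{so}\qquad
(*)\le2\sqrt{\lambda_2}+\frac{2k\lambda_2}{\sqrt{\lambda_k}}\sqrt{\log(1/\delta)}.
\]

For $(**)$, let $\theta=p/(1-p)$. By H\"older's inequality and then Jensen's inequality,
\[
(**)\le\lambda_2^p\Big(\int_0^1\min\{1,ky\}^{1+\theta}y^{-\theta}\,dy\Big)^{1-p}
=\lambda_2^p\Big(\frac{k^{\theta-1}}{2}+\int_{1/k}^1y^{-\theta}\,dy\Big)^{1-p}.
\]
For $p=\frac12$ this equals $\sqrt{\lambda_2(\frac12+\log k)}$.
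For $p>\frac12$ the last bracket is at most $k^{\theta-1}/(2p-1)$, so $(**)\le k^{2p-1}\lambda_2^p/\sqrt{2p-1}$.
Adding the two estimates proves the theorem.
\end{proof}

\begin{remark}[Both terms are needed]\label{rem:higher}
Fix $p\in[\frac12,1)$.
On the $n$-cycle, $\varphi_p\asymp1/n\asymp k\lambda_2/\sqrt{\lambda_k}$, which matches the first term for $p>\frac12$.
For $p=\frac12$, the graphs of Theorem~\ref{thm:LT} match it with $k=2$.

For the second term, take a reversible chain $P_0$ on $k-1\ge3$ states. Let $P$ be the tensor product of $(1-\delta)I+\delta P_0$ with the $2\times2$ matrix whose entries are all $\frac12$.
For small $\delta$ we have $\lambda_2(P)=\delta\lambda_2(P_0)$ and $\lambda_k(P)=1$.
We also have $\varphi_p(P)=\delta^p\varphi_p(P_0)$, since a set that separates the two copies of a state has boundary bounded away from $0$.
If $P_0$ is a cycle, then $\varphi_p(P)\asymp k^{2p-1}\lambda_2^p$. If $P_0$ is the graph of Theorem~\ref{thm:LT}, then $\varphi_{1/2}(P)\gtrsim\sqrt{\lambda_2\log k}$.
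The first term is only $O_k(\delta)$ in these examples.
\end{remark}

\subsection{Proof of the Auxiliary Lemma}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:truncate}]
Let $\hat P:=\frac12(P+P^*)$ and let $f_2\perp\one$ be an eigenvector of $\hat P$ with eigenvalue $1-\lambda_2$.
It takes both signs, and after replacing it by $-f_2$ if necessary, $f:=(f_2)_+$ has $\pi(\supp f)\le\frac12$.
Since $f\ge f_2$, we have $\hat Pf\ge(1-\lambda_2)f_2$ pointwise.
So $\langle f,Pf\rangle=\langle f,\hat Pf\rangle\ge(1-\lambda_2)\|f\|^2$, and it remains to normalize $f$.
\end{proof}

\section{Tight Examples}\label{sec:examples}

We first prove Lemma~\ref{lem:realize}.
The chain is a walk on a path with geometrically decreasing masses, designed so that the step ratio of an exponential function has the prescribed law.

{\bf Discretization:}
We modify $R$ in three steps. In the case $(\Rev_\lambda)$ we assume $R\le1$.
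\begin{enumerate}
\item Replace $R$ by $1$ with a small probability. The constraint involving $\lambda$ becomes strict, and by concavity $J_g$ drops by less than $\eps$.
\item Round $R$ down to the set $\{0\}\cup\{b^j:|j|\le L\}$, where $b>1$ is close to $1$ and $b^L$ is large.
\item Replace $R$ by $0$ with a small positive probability.
\end{enumerate}
The last two steps do not decrease $J_g$, and they change $D(R)$ and $\E R$ arbitrarily little.
They preserve $M(R)\le1$ in the case $(\Rev_\lambda)$, and they give $\E R^2<1$ in the case $(\Gen_\lambda)$.
From now on $R$ denotes the modified variable, and $q_*:=\Pr[R=0]>0$.

In the case $(\Gen_\lambda)$, put $q_j:=\Pr[R=b^j]$ for all integers $j$.
In the case $(\Rev_\lambda)$, use this definition for $j<0$, and put $q_0:=1-M(R)$ and $q_j:=b^{-2j}q_{-j}$ for $j>0$.
In both cases, with sums over the integers,
\begin{equation}\label{e:q}
\sum_jq_j=1-q_*,\qquad\sum_jq_jb^{2j}<1,\qquad\sum_jq_jb^j>1-\lambda .
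\end{equation}
Indeed, in the case $(\Rev_\lambda)$ the three sums equal $1-q_*$, $1-q_*$ and $1-D(R)$.

\begin{definition}[Extremal Chains]\label{def:chain}
Let $\Omega:=[n]$, and for $x,y\in\Omega$ give the arc $(x,y)$ the weight $w(x,y):=b^{-2x}q_{y-x}$.
By~\eqref{e:q}, the total weights leaving and entering $x$ are both less than $b^{-2x}$.
Add a vertex $o$, and choose $w(x,o),w(o,x)>0$ so that both totals equal $b^{-2x}$.
Give $o$ a loop of weight $W$, and let $P$ be the random walk on this weighted digraph.
\end{definition}

The chain is irreducible. The weights are balanced at every vertex of $\Omega$, and hence also at $o$. So $\pi(x)$ is proportional to $b^{-2x}$ on $\Omega$, and $\pi(\Omega)\to0$ as $W\to\infty$.
In the case $(\Rev_\lambda)$ the weights are symmetric, so the chain is reversible.

\begin{claim}\label{cl:gap}
If $n$ is large and then $W$ is large, then $\lambda_2<\lambda$.
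\end{claim}

\begin{proof}
Let $f(x):=b^x$ on $\Omega$ and $f(o):=0$. Then
\[
\frac{\langle f,Pf\rangle}{\|f\|^2}=\frac1n\sum_{x,y\in\Omega}q_{y-x}b^{y-x}\ge\Big(1-\frac Ln\Big)\sum_jq_jb^j .
\]
Now apply~\eqref{e:q} and~\eqref{e:test}.
\end{proof}

\begin{claim}\label{cl:iso}
Every nonempty $S\subseteq\Omega$ has $\varphi_g(S)\ge J_g(R)$.
\end{claim}

\begin{proof}
Let $c_*$ be the integral of $g'$ over $\{a:r(a)=0\}$, and for $j<0$ let $c_j$ be its integral over $\{a:r(a)=b^j\}$.
These disjoint intervals have lengths $q_*$ and $q_j$, and $J_g(R)=c_*+\sum_{j<0}c_j(1-b^{2j})$.

A step that would leave $\Omega$ goes to $o$. So $P(x,\overline S)\ge q_*+\sum_{j<0}q_j\one[x+j\notin S]$ for $x\in S$, and~\eqref{e:greedy} gives
\[
g\big(P(x,\overline S)\big)\ge c_*+\sum_{j<0}c_j\big(1-\one[x+j\in S]\big).
\]
If $x$ and $x+j$ both lie in $\Omega$, then $\pi(x)=b^{2j}\pi(x+j)$. Hence $\sum_{x\in S}\pi(x)\one[x+j\in S]\le b^{2j}\pi(S)$.
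Multiplying the displayed inequality by $\pi(x)$ and summing over $x\in S$ proves the claim.
\end{proof}

For large $W$ we have $\pi(\Omega)<\eps<\frac12$, so the sets of measure at most $\frac12$ are exactly the subsets of $\Omega$.
Claims~\ref{cl:gap} and~\ref{cl:iso} therefore prove Lemma~\ref{lem:realize}. \qed

\subsection{Simple Regular Graphs}

We prove Theorem~\ref{thm:simple} by replacing each state of an extremal chain with a large class of vertices.
Fix $\eta\in(0,\frac1{10})$.
By~\eqref{e:primal} and Lemma~\ref{lem:realize}, there is a reversible chain on $V=\Omega\cup\{o\}$ with $\pi(\Omega)<\eta$, $\lambda_2<\lambda$ and $\varphi:=\varphi_p(P)>\Phi_p(\lambda)-2\eta$.
These inequalities survive a small perturbation of the nonzero edge weights, so after scaling we may assume that the weights $w(i,j)$ are integers.

A set of vertices may meet each class partially, so we first need a fractional version of the isoperimetric bound.

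\begin{lemma}\label{lem:fractional}
Let $s:V\to[0,1]$ have mean $\bar s:=\sum_i\pi(i)s_i\le\frac12$, and put $y_i:=\sum_jP(i,j)(1-s_j)$. Then
\[
\sum_{i\in V}\pi(i)\,s_i\,y_i^p\ge\big(\min\{\varphi,2^{-p}\}-6\eta\big)\,\bar s .
\]
\end{lemma}

\begin{proof}
For $t\ge s_o$, the set $\{i:s_i>t\}$ lies in $\Omega$. Applying the definition of $\varphi$ to these sets and integrating over $t$ gives
\[
\varphi\sum_{i\in\Omega}\pi(i)(s_i-s_o)_+\le\sum_{i\in\Omega}\pi(i)\int_0^{s_i}P\big(i,\{j:s_j\le t\}\big)^p\,dt\le\sum_{i\in\Omega}\pi(i)\,s_i\,y_i^p .
\]
The second step uses Jensen's inequality on $[0,s_i]$ and $(s_i-s_j)_+\le s_i(1-s_j)$.
Since $\varphi\le1$ and $s_o\le2\bar s$, the left side is at least $\varphi\sum_{i\in\Omega}\pi(i)s_i-2\eta\bar s$.

At the vertex $o$, we have $P(o,\Omega)\le\pi(\Omega)/\pi(o)\le2\eta$ and $s_o\le\frac12+\eta$.
So $y_o\ge\frac12(1-4\eta)$ and $y_o^p\ge2^{-p}-4\eta$. Adding the term for $o$ proves the lemma.
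\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Split each state $i$ into $d_i:=\sum_jw(i,j)$ copies, and let $U$ be the set of all copies.
For a copy $x$ of $i$ and a copy $x'$ of $j$, put $A(x,x'):=\Delta\,w(i,j)/(d_id_j)$, where $\Delta$ is a large common multiple of the denominators.
Then $A$ is a symmetric integer matrix with row sums $\Delta$.

Take a prime $q\ge\Delta$ and order the $q+1$ lines through the origin of $\mathbb F_q^2$.
Let $G$ be the graph on $U\times\mathbb F_q^2$ in which $(x,z)$ and $(x',z')$ are adjacent when $z-z'$ is a nonzero vector on one of the first $A(x,x')$ lines.
This graph is simple and $\Delta(q-1)$-regular.
Let $C_i$ be the set of vertices that come from $i$. It contains a fraction $\pi(i)$ of all vertices.
For a function $h$ on $G$ and $v\in C_i$, define
\[
(\bar Ph)(v):=\sum_jP(i,j)\cdot\frac1{|C_j|}\sum_{u\in C_j}h(u).
\]

The walk $P_G$ agrees with $\bar P$ on functions that are constant on each fibre $\{x\}\times\mathbb F_q^2$.
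In particular, the eigenvectors of $P$ lift to $G$, and $\lambda_2(G)\le\lambda_2(P)<\lambda$.
On functions with mean zero on every fibre, $\bar P$ vanishes.
A nontrivial character of $\mathbb F_q^2$ sums to $q-1$ over the nonzero points of one line and to $-1$ over those of every other line.
So on mean-zero functions, each of the $|U|\times|U|$ blocks of the adjacency matrix has norm at most $q$. Hence
\[
\|P_G-\bar P\|\le\frac{|U|\,q}{\Delta(q-1)}\le\frac{2|U|}{\Delta}=:\delta .
\]

Let $S$ be a nonempty set of at most half the vertices, and put $s_i:=|S\cap C_i|/|C_i|$.
For $v\in C_i$ we have $P_G(v,\overline S)=y_i+e(v)$, where $e:=(\bar P-P_G)\one_S$ satisfies $\sum_ve(v)^2\le\delta^2|S|$.
By Jensen's inequality, $\sum_{v\in S}|e(v)|^p\le\delta^p|S|$.
Since $|a^p-a'^p|\le|a-a'|^p$ for $a,a'\ge0$, Lemma~\ref{lem:fractional} gives
\[
\varphi_p(S)\ge\min\{\varphi,2^{-p}\}-6\eta-\delta^p .
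\]
Choose $\eta$ small and then $\Delta$ large. The right side is then positive, so $G$ is connected, and it exceeds $\min\{\Phi_p(\lambda),2^{-p}\}-\eps$.
\end{proof}

\subsection{Graphs of a Given Degree}

We prove Theorem~\ref{thm:degree}. Write $\delta_j:=j^p-(j-1)^p$, which is a nonincreasing sequence.

For the upper bound, let $g$ be the piecewise linear function that agrees with $a^p$ at the multiples of $1/d$.
Then $\varphi_g=\varphi_p$ on $d$-regular graphs, and $g'=d^{1-p}\delta_j$ on $(\frac{j-1}d,\frac jd)$.
Theorem~\ref{thm:constants}(i) gives $\varphi_p^2\le\gamma_p(d)\lambda_2$.

For the lower bound, we use a path with long edges whose lengths grow linearly along the path.

\begin{definition}\label{def:degree}
Let $K:=\lfloor d/2\rfloor-2$. Fix distinct integers $h_1,\dots,h_K\ge2$ and a positive integer $m$.
For $x\in[n]$, put $\ell(x):=\lceil mx/n\rceil$ and $\sigma_j(x):=x+h_j\ell(x)$.
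Let $H$ be the graph on $[n]$ with the edges $\{x,x+1\}$ and, for each $j\le K$, the edges $\{x,\sigma_j(x)\}$ of \emph{type $j$}, whenever both ends lie in $[n]$.
Take $2d$ copies of $H$, indexed by $\mathbb Z_{2d}$.
On each fibre $\{x\}\times\mathbb Z_{2d}$, add a connected simple circulant graph of degree $d-\deg_H(x)$. Call the result $G_n$.
\end{definition}

Each $\sigma_j$ is strictly increasing, so $\deg_H(x)\le2K+2\le d-2$ and the circulant graphs exist.
The graph $G_n$ is connected, simple and $d$-regular.
In the next lemma, all parameters other than $n$ are fixed, and implied constants may depend on them.

\begin{lemma}\label{lem:degree}
Let $B:=\sum_{j\le K}\delta_jh_j$. Then $\varphi_p(G_n)\ge(1-o(1))\,d^{-p}Bm/n$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $S$ attain $\varphi_p(G_n)$. We may assume that $\varphi_p(S)\le Bm/n$.
Let $e(v)$ be the number of edges from $v$ to $\overline S$, and put $F:=\sum_{v\in S}e(v)^p=d^p|S|\varphi_p(S)$.
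Then $F=O(1)$, so the cut has $O(1)$ edges. Connectivity gives $F\ge1$, so $|S|=\Omega(n)$.

Delete from $[n]$ the $O(1)$ points whose fibres meet a cut edge.
What remains is a union of $O(1)$ maximal intervals, and the fibres over each interval all lie on one side of the cut.
Call an interval \emph{long} if it has at least $\Lambda:=m\max_jh_j$ points.
All but $O(1)$ points lie in long intervals, so for large $n$ both sides of the cut have long intervals.
Let $I'$ be the last long interval, let $I$ be the last long interval on the other side, and let $x$ be the right endpoint of $I$.
The side containing $I$ has at most $2d(x+O(1))$ vertices. Since $S$ is the smaller side,
\begin{equation}\label{e:size}
|S|\le2d\,(x+O(1)),
\end{equation}
and in particular $x=\Omega(n)$.

Put $\ell_0:=\ell(x-\Lambda)$ and fix $j$.
The $h_j\ell_0$ points $y\in(x-h_j\ell_0,x]$ lie in $I$ and satisfy $\sigma_j(y)>x$.
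As $\sigma_j$ is injective, their forward orbits under $\sigma_j$ are disjoint.
Each orbit meets $I'$, because its steps have length at most $\Lambda$.
So in each of the $2d$ copies of $H$, each orbit contains a cut edge of type $j$.
Let $Z_j\subseteq S$ be the set of vertices of $S$ incident to a cut edge of type $j$. We have shown that $|Z_j|\ge2d\,h_j\ell_0$.

A vertex $v$ that lies in $i$ of the sets $Z_j$ has $e(v)\ge i$, and so $e(v)^p\ge\delta_1+\dots+\delta_i\ge\sum_{j:\,v\in Z_j}\delta_j$.
Summing over $v$ gives
\[
F\ge2d\,B\ell_0\ge2d\,Bm\,(x-\Lambda)/n .
\]
Together with~\eqref{e:size}, this proves the lemma.
\end{proof}

It remains to bound $\lambda_2$. Fix a small $\eta>0$.
We use the standard near-extremal function for Hardy's inequality, $\psi(t):=t^{-1/2}\chi(\log t)$.
Here $\chi\ne0$ is smooth, has compact support in $(-\infty,\log\eta)$, and satisfies $\int\chi'^2\le\eta\int\chi^2$. Then
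\[
\int t^2\psi'^2=\int\Big(\chi'^2+\frac{\chi^2}4\Big)\le\Big(\frac14+\eta\Big)\int\psi^2 .
\]
Apply~\eqref{e:test} to $f(x,i):=\psi(x/n)$. The edges inside the fibres contribute nothing, and the Riemann sums converge. So
\[
\limsup_{n\to\infty}\,n^2\lambda_2(G_n)\le\frac{\int\big(1+\lceil mt\rceil^2\sum_jh_j^2\big)\psi'(t)^2\,dt}{(1-\eta)\,d\int\psi^2}.
\]
Combine this with Lemma~\ref{lem:degree}, and let $m\to\infty$ and then $\eta\to0$.
The supremum of $\varphi_p^2/\lambda_2$ is therefore at least $4d^{1-2p}B^2/\sum_jh_j^2$.
By taking the $h_j$ large and nearly proportional to the $\delta_j$, we see that it is at least
\[
4d^{1-2p}\sum_{j\le K}\delta_j^2\ \ge\ \frac{K}{\lceil d/2\rceil}\,\gamma_p(d)\ \ge\ \Big(1-\frac6d\Big)\gamma_p(d).
\]
Finally, for $p=\frac12$ we have $\delta_j^2=\frac1{4j}+O(j^{-2})$, so $\gamma_{1/2}(d)=\log d+O(1)$.
This completes the proof of Theorem~\ref{thm:degree}. \qed

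\subsection*{Concluding Remarks and Open Questions}

The upper bounds on $\varphi_g$ in this paper are all achieved by a level set of the truncated eigenvector, so the sweep-cut algorithm has the best possible guarantee in terms of $\lambda_2$.
We have not optimized the absolute constants in Theorem~\ref{thm:higher}, and Theorem~\ref{thm:degree} leaves a gap of a factor $1-6/d$.
Our extremal graphs are not vertex-transitive, and it would be interesting to find the optimal constants for Cayley graphs.

\end{document}
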